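\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{{\bf Bounds for the Hawking Decay Time\\ of an Arbitrarily Large Black Hole of Any Spin\\ in Anti-de Sitter Spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Page has argued that in $d$-dimensional anti-de Sitter spacetime with length scale $\ell$ and an absorbing boundary, the Hawking decay time $t_d$ of a spherical black hole is at most of order $\ell^{d-1}/G$, whatever its mass.  For $d=4$ he obtained $t_d<918\,\ell^3/G$ from a conjecture about the greybody factors.  Here these factors are bounded directly from the wave equations, with no incoming wave at infinity.  Photon emission alone gives $t_d<500\,\ell^3/G$, and a massless Dirac field gives an explicit bound for every $d>3$.  However, rotation can remove the bound.  A Kerr-AdS black hole with initial entropy $S$, angular momentum $J$, and radius at least $\ell/2$, radiating a massless Dirac field into an absorber that moves with the boundary fluid, has a decay time between two constant multiples of $(\ell^3/G)\ln(2+|J|/S)$.  For any fixed nonzero $J/(M\ell)$, this diverges as the logarithm of the mass $M$.
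\end{abstract}

\newpage

In asymptotically flat spacetime, rotation has little effect on how long a black hole survives its Hawking emission \cite{Hawking}.  A Kerr hole that emits neutrinos, photons, and gravitons sheds its spin faster than its mass, and its lifetime is within a factor of three of that of a nonrotating hole of the same mass \cite{Page76}.  Even scalar emission, which can raise $J/M^2$, only drives that ratio to a moderate limiting value \cite{TCH}.

In asymptotically anti-de Sitter spacetime (AdS) with length scale $\ell$, a large black hole comes to equilibrium with its radiation if the boundary reflects \cite{HP}, but it evaporates if the boundary absorbs.  Lowe and Thorlacius \cite{LT} estimated from the Stefan-Boltzmann law that it shrinks to a size of order $\ell$ in a time that stays bounded as its initial mass grows.  Page \cite{Page15} followed a spherical hole all the way from infinite to zero size.  He bounded the decay time $t_d$ by a multiple of $\ell^{d-1}/(Gf_m)$, where $f_m$ is the unknown minimum of the ratio of the true power to its geometric optics value.  Conjecturing that this minimum is the Schwarzschild value, he found $t_d<918\,\ell^3/G$ for photons and gravitons in $d=4$.  The geometric optics calculation has since been carried over to other horizon topologies \cite{Ong} and other theories of gravity (e.g., \cite{HXO}).  Wave emission from static holes has been studied with a partly transmitting boundary \cite{Rocha} and with an absorbing screen near the horizon \cite{SA}.  I know of no derivation of a bound on the total decay time from the exact greybody factors, and of no determination of whether the bound holds with rotation.

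Here I shall address both questions.  For a nonrotating hole I replace 918 by 500 without any conjecture, and I give a bound free of $f_m$ in every dimension.  For a rotating hole in $d=4$ that emits a massless Dirac field, I find the decay time up to a constant factor, uniformly in the mass and spin.  It is of order $(\ell^3/G)\ln(2+|J|/S)$.  The reason is that a large hole nearly conserves $J/S$ as it evaporates, and therefore spins up.  When its radius has fallen to the order of $\ell$ it can still have an enormous mass, which from then on decreases only exponentially with time.

As in \cite{Page15}, I take the hole to pass through a sequence of stationary solutions, losing energy and angular momentum at the rates given by Hawking's formula.  Thus $\ell^{d-2}/G$ is taken large before any other limit.  The absorbing boundary condition, which \cite{Page15} specifies only for rays, will be that the incoming part of the wave vanishes at infinity.  No further approximation is made.  I use units with $\hbar=c=k_{\rm Boltzmann}=1$ and also set $\ell=G=1$, restoring the unit $\ell^{d-1}/G$ of the decay time in the results.  The horizon radius is then $x\equiv r_h/\ell$.

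Consider first photons outside a four-dimensional Schwarzschild-AdS hole, for which
\begin{equation}
-g_{00}=V=r^2+1-\frac{2M}{r},\qquad M=\frac{x+x^3}{2},\qquad T=\frac{1+3x^2}{4\pi x}.
\end{equation}
With $dr_*=dr/V$, each of the two polarizations obeys
\begin{equation}
\frac{d^2\psi}{dr_*^2}+\left[\omega^2-\frac{l(l+1)V}{r^2}\right]\psi=0,\qquad l\geq1 .
\end{equation}
The boundary lies at finite $r_*$.  There I impose the optimally dissipative condition of \cite{HLSW}, which for both polarizations is $d\psi/dr_*=i\omega\psi$.  This is the same as continuing the potential by zero beyond the boundary.

Visser \cite{Visser} has shown that the transmission probability through an integrable potential ${\cal V}$ is at least $\sech^2[\int|{\cal V}|dr_*/(2\omega)]$, a bound that was applied to Schwarzschild holes in \cite{BV}.  In the present case $\int|{\cal V}|dr_*=l(l+1)/x$.  With $\nu=\omega x$, the power therefore satisfies
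\begin{equation}
P\geq\frac{1}{\pi x^2}\int_0^\infty\frac{\nu H(\nu)\,d\nu}{e^{\nu/(xT)}-1},\qquad
H(\nu)\equiv\sum_{l\geq1}(2l+1)\sech^2\frac{l(l+1)}{2\nu}.
\label{Pphoton}
\end{equation}

The sum $H+1$ is exactly the trapezoidal rule, with nodes $L_l=l(l+1)$ for $l\geq0$, for the integral $\int_0^\infty\varphi\,dL=2\nu$ of $\varphi(L)=\sech^2[L/(2\nu)]$.  It exceeds this integral by $\int k\varphi''dL$, where between successive nodes
\begin{equation}
0\leq k=\tfrac12(L-L_l)(L_{l+1}-L)\leq\tfrac12\left(L+\tfrac14\right).
\end{equation}
Now $\varphi''<0$ only where $\tanh^2[L/(2\nu)]<1/3$.  Over that range $\int L|\varphi''|dL<0.174$ and $\int|\varphi''|dL<0.385/\nu$.  Hence
\begin{equation}
H\geq2\nu-1.087-\frac{0.049}{\nu}\geq2\nu-\frac98\qquad{\rm for}\ \nu\geq\frac32 .
\label{Hlarge}
\end{equation}

For $\nu\leq3/2$ I keep only the term $3\sech^2(1/\nu)$ and compare it with the line $5\nu/3-5/8$.  The derivative of this term is log-concave in $1/\nu$, so the term is convex up to a single inflection point, near $\nu=0.74$, and concave beyond it.  At $\nu=1/2$ its value exceeds $0.2119$ and its slope is between $1.634$ and $1.635$, so its tangent there lies above the line for all $\nu\leq0.6$.  At $\nu=0.6$ its slope exceeds 2, so on $[0.6,1.5]$ its excess over the line is least at an endpoint.  At $\nu=3/2$ its value exceeds $1.98>15/8$.  Together with Eq.\ (\ref{Hlarge}), this gives
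\begin{equation}
H(\nu)\geq\frac53\left(\nu-\frac38\right)\qquad{\rm for\ all}\ \nu>0 .
\end{equation}

Inserting this into Eq.\ (\ref{Pphoton}) for $\nu>3/8$ and dropping the $-1$ in the denominator, one finds
\begin{equation}
P\geq\frac{5}{3\pi}\,xT^3(2+w)e^{-w},\qquad w\equiv\frac{3}{8xT}=\frac{3\pi}{2}\cos^2\vartheta,
\end{equation}
where $\tan\vartheta=\sqrt3\,x$.  Since $dM=2\pi xT\,dx$, the time to decay from any size is less than
\begin{equation}
\frac{32\pi^4}{5\sqrt3}\int_0^{\pi/2}\frac{e^w\sin^2\vartheta}{2+w}\,d\vartheta
\leq\frac{8\pi^5}{5\sqrt3}\left[\frac{e^{-2}}{2}+\sum_{n\geq0}\binom{2n}{n}\frac{(3\pi/8)^n\,I_n}{(n+1)!}\right].
\end{equation}
Here I have used $e^w/(2+w)=e^{-2}/(2+w)+\int_0^1e^{2(\xi-1)+\xi w}d\xi$ and defined $I_n=\int_0^1\xi^ne^{2(\xi-1)}d\xi$, so that $I_0=(1-e^{-2})/2$ and $I_n=(1-nI_{n-1})/2$.  The first eight terms of the sum are less than $0.433$, $0.335$, $0.301$, $0.240$, $0.167$, $0.103$, $0.056$, and $0.028$.  Each later term is less than half of the one before it.  The bracket is thus less than $1.76$, and its prefactor is less than 283, so
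\begin{equation}
t_d<500\,\frac{\ell^3}{G}.
\label{bound500}
\end{equation}

Gravitons and other fields can only add to the power, so they preserve this bound.  Eq.\ (\ref{Hlarge}) also shows that geometric optics does not become exact for large holes with this boundary condition.  As $x\to\infty$, the photon power is at least $80\zeta(3)/\pi^3\approx3.1$ times the Stefan-Boltzmann value.  The excess is possible because the potential barrier has a width only of order $1/T$, so that modes with $l>\omega$ tunnel to the absorber.

Now turn to the Kerr-AdS metric,
\begin{eqnarray}
ds^2&=&-\frac{\Delta}{\rho^2}\left(dt-\frac{a\sin^2\theta}{\Xi}d\phi\right)^2+\rho^2\left(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\right)\nonumber\\
&&+\,\frac{Q}{\rho^2}\left(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\right)^2,
\end{eqnarray}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-a^2\cos^2\theta$, $Q=\Delta_\theta\sin^2\theta$, and $\Xi=1-a^2$.  By reflection symmetry I may take $0\leq a<1$, so that $J$ stands for $|J|$.  In terms of $s=r-x$,
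\begin{eqnarray}
\Delta&=&(r^2+a^2)(1+r^2)-\mu r\nonumber\\
&=&\Delta_h's+(1+a^2+6x^2)s^2+4xs^3+s^4,
\label{Delta}
\end{eqnarray}
with $\mu=(x^2+a^2)(1+x^2)/x$ and $\Delta_h'=3x^3+(1+a^2)x-a^2/x$.  The thermodynamic quantities are \cite{CCK}
\begin{equation}
M=\frac{\mu}{2\Xi^2},\quad J=aM,\quad S=\frac{\pi(x^2+a^2)}{\Xi},\quad T=\frac{\Delta_h'}{4\pi(x^2+a^2)},
\label{thermo}
\end{equation}
and they obey $dM=TdS+(a+\Omega_h)dJ$ with $\Omega_h=a\Xi/(x^2+a^2)$.  The condition $T\geq0$ implies $a\leq\sqrt3\,x$.

The massless Dirac equation separates in this metric \cite{BC}.  For a mode $e^{-i\omega t+im\phi}$, with $m$ half an odd integer, define
\begin{equation}
p=\Xi m,\quad K=(r^2+a^2)\omega-ap,\quad q=\frac{K}{\sqrt\Delta},\quad W=\frac{p-a\omega\sin^2\theta}{\sqrt Q},
\end{equation}
and let $dy=dr/\sqrt\Delta$.  Suitably normalized radial and angular functions then obey
\begin{equation}
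\frac{dR_\pm}{dy}=\pm iqR_\pm+\lambda R_\mp,\qquad
\sqrt{\Delta_\theta}\,\frac{dS_\pm}{d\theta}=\pm WS_\pm\mp\lambda S_\mp .
\label{Dirac}
\end{equation}
The $S_\pm$ are real and vanish at the poles.  The components $R_+$ and $R_-$ belong to the outgoing and ingoing principal null directions, and the flux $|R_+|^2-|R_-|^2$ is conserved.

The absorbing condition is $R_-=0$ at $r=\infty$, with the absorber in its ground state with respect to $\partial/\partial t$.  This vector gives the velocity of the fluid described by the boundary stress tensor \cite{BLLM}, so the absorber is at rest relative to that fluid.  A quantum carries off mass $\omega+am$ and angular momentum $m$.  Counting particles and antiparticles, Hawking's formula gives
\begin{equation}
-\frac{dM}{dt}=P+a\tau,\qquad-\frac{dJ}{dt}=\tau,\qquad
(P,\tau)=\frac1\pi\int_0^\infty d\omega\sum_{m,\lambda}(\omega,m)\,\Gamma n .
\label{evolution}
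\end{equation}
The sum is over angular eigenvalues of both signs, and
\begin{equation}
\Gamma=\frac{|R_+(\infty)|^2}{|R_+(x)|^2},\qquad n=\frac{1}{e^{4\pi K_h/\Delta_h'}+1},\qquad K_h\equiv K(x).
\end{equation}
I ignore the single frequency for each $m$ at which $K_h=0$.  At $T=0$ only modes with $K_h<0$ are emitted, and they make $dM>(a+\Omega_h)dJ$, so the hole cannot pass beyond extremality.

Since $\Gamma$ is even in $\lambda$, let $\lambda>0$ in the radial equation.  The unitary change of variables $u,v=(e^{\mp i\pi/4}R_++e^{\pm i\pi/4}R_-)/\sqrt2$ turns it into
\begin{equation}
\frac{du}{dy}=(\lambda+q)v,\qquad\frac{dv}{dy}=(\lambda-q)u .
\label{uv}
\end{equation}
Let $U$ be the real unimodular matrix that propagates $(u,v)$ from the horizon to infinity, with the divergent rotation through $\int q\,dy$ at the horizon removed.  Flux conservation gives
\begin{equation}
\Gamma=\frac{4}{2+\tr U^TU}=\sech^2\ln\|U\|\geq\|U\|^{-2}.
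\label{GammaU}
\end{equation}
By Eq.\ (\ref{Dirac}), the propagator over any interval has norm at most $\exp(\lambda\int dy)$.

This is already enough for a nonrotating hole in any dimension $d>3$.  The radial equation there has the same form with $dy=dr/(r\sqrt V)$, where
\[
V=r^2\left[1-(x/r)^{d-1}\right]+1-(x/r)^{d-3}\geq(1+r^2)(1-x/r).
\]
Setting $\xi=x/r$ and then $\beta=4\xi/(1+\sqrt{1-\xi})^2\geq\xi$, one finds that the total $y$-length is
\begin{equation}
y_\infty\leq\int_0^1\frac{d\xi}{\sqrt{(1-\xi)(\xi^2+x^2)}}\leq\int_0^4\frac{d\beta}{\sqrt{\beta^2+x^2}}=\sinh^{-1}\frac4x .
\end{equation}
The eigenvalues on the $(d-2)$-sphere are $\pm(k+d/2-1)$ for integers $k\geq0$, each with multiplicity $2^{\lfloor d/2\rfloor-1}\binom{k+d-3}{k}$ \cite{CH}.  Summing $\Gamma\geq e^{-2|\lambda|y_\infty}$ gives
\begin{equation}
P\geq\frac{\pi T^2}{12}\,\frac{2^{\lfloor d/2\rfloor}}{(2\sinh y_\infty)^{d-2}}\geq\frac{\pi T^2}{12}\,2^{\lfloor d/2\rfloor}\left(\frac x8\right)^{d-2}.
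\end{equation}
Here $4\pi xT=d-3+(d-1)x^2$ and $S=\Omega_{(d-2)}x^{d-2}/4$, with $\Omega_{(d-2)}$ the area of the unit sphere.  Integrating $T\,dS/P$ over all $x$ shows that in any theory containing a massless Dirac field,
\begin{equation}
t_d<\frac{6\pi(d-2)\,8^{d-2}\,\Omega_{(d-2)}}{2^{\lfloor d/2\rfloor}\sqrt{(d-1)(d-3)}}\,\frac{\ell^{d-1}}{G}.
\label{boundd}
\end{equation}

For the rotating hole we need estimates that remain uniform as $\Xi\to0$ and as $T\to0$.  From here on, $C$ and $c$ denote positive constants, independent of the hole and of the mode, whose values may change from line to line.  I shall treat the radial equation first, then the angular sums, and then combine them to estimate $P$ and $\tau$.

For any $b>0$ the set on which $|q|<b$ is a single interval.  To see this, note that $\Phi=K^2-b^2\Delta$ has the form $A_4r^4+A_2r^2+b^2\mu r+A_0$.  Hence $\Phi'/r$ is decreasing if $A_4\leq0$ and convex if $A_4>0$, and in either case $\Phi$ decreases on at most one interval of $r>0$.  Since $\Phi(x)>0$, the claim follows.  Thus $|q|$ falls monotonically from infinity at the horizon, and then possibly rises monotonically.  Let $Y(b)$ be the $y$-length of the interval $|q|<b$.

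Where $q>\lambda$, one can use a function of Sonin's type \cite{Szego},
\begin{equation}
E=|v|^2+\kappa|u|^2,\qquad\kappa=\frac{|q|-\lambda}{|q|+\lambda},\qquad dE=|u|^2d\kappa .
\label{Sonin}
\end{equation}
The same holds with $u$ and $v$ exchanged where $q<-\lambda$.  The set $|q|\geq2\lambda$ consists of at most two intervals on which $\kappa$ is monotonic and lies in $[1/3,1]$.  As $|d\ln E|\leq|d\ln\kappa|$, the propagator over each has norm at most 3.  Therefore
\begin{equation}
\Gamma\geq\tfrac1{81}\,e^{-2\lambda Y(2\lambda)}.
\label{Glower}
\end{equation}

For a bound in the other direction, normalize the scattering solution by $|R_+(x)|=1$.  Then $N=|u|^2+|v|^2$ is at least $\Gamma$ everywhere and at most 2 at the two ends.  Since $E$ decreases from either end toward the barrier $|q|<\lambda$, at each edge of the barrier one of $|u|^2$ and $|v|^2$ is at most 2.  Inside the barrier, with $\Pi=2\,{\rm Re}(\bar uv)$ and primes denoting $d/dy$,
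\begin{equation}
(|u|^2)'=(\lambda+q)\Pi,\quad(|v|^2)'=(\lambda-q)\Pi,\quad\Pi'\geq2(\lambda-|q|)N .
\end{equation}
Start at the midpoint of the interval $|q|<\lambda/2$ and suppose that $\Pi\geq0$ there.  Then $|u|$ and $|v|$ both increase out to the edge of the barrier.  While $|q|<\lambda/2$ one has $N''\geq2\lambda^2N$, and each of $|u|^2$ and $|v|^2$ receives at least a quarter of the increase of $N$.  Hence $\Gamma[\cosh(\lambda Y(\lambda/2)/\sqrt2)-1]\leq8$.  If $\Pi<0$ at the midpoint, the same argument applies moving inward.  As $\Gamma\leq1$,
\begin{equation}
\Gamma\leq9\sech\left[\lambda Y(\lambda/2)/\sqrt2\,\right].
\label{Gupper}
\end{equation}

Next consider the angular equation.  Integrating the derivative of $S_+^2-S_-^2$ shows that $W(S_+^2+S_-^2)$ and $2\lambda S_+S_-$ have equal integrals with respect to $d\theta/\sqrt{\Delta_\theta}$.  Because $Q\leq1$, it follows that
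\begin{equation}
|p|\leq|\lambda|+a\omega,\qquad K_h\geq x^2\omega-|\lambda| .
\label{pbound}
\end{equation}

Taken for all $m$ together, the $\lambda$ are the eigenvalues of the Dirac operator $D$ on the sphere with metric and gauge potential
\begin{equation}
\frac{dz^2}{Q}+\frac{Q\,d\phi^2}{\Xi^2},\qquad\frac{a\omega(1-z^2)\,d\phi}{\Xi},\qquad z=\cos\theta .
\end{equation}
This surface has area element $dz\,d\phi/\Xi$, Gauss curvature $1+a^2-6a^2z^2$, and field strength $2a\omega z$.  Its area diverges as $a\to1$, but its local geometry stays bounded.  Indeed, $|\nabla z|^2=Q$ and the Hessian of $z$ is $\frac12dQ/dz$ times the metric, so all derivatives of $z$ are uniformly bounded.  Also, every closed geodesic meets the equator, because $Q$ increases toward it from both poles.  Near the equator the metric in the coordinates $(z,\phi/\Xi)$ is smooth up to $a=1$, and $\phi/\Xi$ has period at least $2\pi$.  Closed geodesics therefore have length at least $c$, and Klingenberg's lemma bounds the injectivity radius below by a constant.

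If lengths are magnified by $1+\Lambda+\omega$, the correspondingly rescaled operator has uniformly bounded smooth coefficients on balls of a fixed size, in normal coordinates and radial gauge.  The interior elliptic estimate then bounds the diagonal of the projector onto $|\lambda|\leq\Lambda$ by $C(1+\Lambda+\omega)^2$.  Integrating over the surface gives
\begin{equation}
\#\{(m,\lambda):|\lambda|\leq\Lambda\}\leq C\,\Xi^{-1}(1+\Lambda+\omega)^2 .
\label{count}
\end{equation}

For large holes we also need a local Weyl law that is uniform in $a$, which I shall get from finite propagation speed in the manner of \cite{CGT}.  Let $F$ range over a bounded set of even Schwartz functions, and let $\omega\leq x(\ln x)^{3/2}$.  About any point, use radial gauge and normal coordinates magnified by $x$, and absorb the square root of the area element into the spinors.  Define three self-adjoint operators on the plane.  The first, $D_0$, is the flat Dirac operator.  The second, $D_1$, equals $D/x$ within the radius $x^{1/10}$ and is joined by a radial cutoff to $D_0$ outside twice that radius.  The third, $D_2$, is built in the same way with the curvature and field strength frozen at their central values.  As maps between Sobolev spaces $H^{k+1}\to H^k$, for each fixed $k$, Taylor's theorem gives
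\begin{equation}
\|D_1-D_0\|\leq x^{-9/10+o(1)},\qquad\|D_1-D_2\|\leq x^{-9/5+o(1)},
\label{Ddiff}
\end{equation}
with the largest terms coming from the gauge potential.

The same bounds hold for $F(D_1)-F(D_0)$ and $F(D_1)-F(D_2)$ as maps $H^{-2}\to H^3$.  To see this, write $F(k)=(k+i)^{-3}F_1(k)(k+i)^{-3}$, use the resolvent identity on the outer factors, and use Duhamel's formula in $F_1(D_j)=\int\hat F_1(\xi)e^{i\xi D_j}d\xi$ on the middle one.  Since $H^{-2}$ contains the delta function and $H^3\subset C^1$, these bounds apply to the kernels and their gradients at the origin.  Furthermore, $e^{i\xi D/x}$ propagates at unit speed and $\hat F$ decays rapidly, so replacing $D/x$ by $D_1$ changes those quantities by less than any power of $1/x$.

The kernel of $F(D_0)$ at the origin is the unit matrix times $I_F/(8\pi)$, where $I_F=4\int_0^\infty kF(k)dk$.  The trace of the gradient of the kernel of $F(D_2)$ vanishes there by rotational symmetry.  Finally, $p$ is the operator $-i\Xi\nabla_\phi+a\omega(1-z^2)$ plus a bounded multiple of the traceless matrix $\sigma_3$, and the vector $\Xi\,\partial/\partial\phi$ has length at most one.  Undoing the magnification and integrating over the surface, on which $1-z^2$ has average $2/3$, one gets
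\begin{eqnarray}
\Tr F(D/x)&=&\frac{x^2}{\Xi}\left[I_F+O(x^{-2/3})\right],\nonumber\\
\Tr pF(D/x)&=&\frac{x^2}{\Xi}\left[\tfrac23a\omega I_F+O(ax^{1/3}+x^{-2/3})\right].
\label{Weyl}
\end{eqnarray}

We can now bound the emission from above, for all $x\geq x_1\equiv1/160$.  Put $Z=\omega+|\lambda|$, so that $|p|\leq Z$, and choose a small constant $\delta$ and then a much smaller constant $\eta$.  There are three cases.

First, if $\omega\leq\delta Z$, then $|q|<|\lambda|/2$ for $r\geq Cx$, by Eq.\ (\ref{Delta}).  Since $\Delta\leq(1+r^2)^2$, this range has $y$-length at least $c/x$, and Eq.\ (\ref{Gupper}) gives $\Gamma\leq Ce^{-cZ/x}$.  Second, if $K_h>\eta Z\Delta_h'/x$, then $n\leq e^{-4\pi\eta Z/x}$.

In the remaining case, Eq.\ (\ref{pbound}) forces $x\leq C$ and $|\lambda|\geq cZ$, with constants independent of $\eta$.  Let $s_0$ be the least $s\geq\eta\Delta_h'$ at which $K=K_h+\omega s(2x+s)$ is nonnegative, so that $0<s_0\leq C$.  Consider the range $s_0\leq s\leq(1+\eta)s_0$.  If $K$ vanishes at $s_0$, then in this range $0\leq K\leq C\eta Zs_0$ and $\sqrt\Delta\geq s_0$.  If not, then $s_0=\eta\Delta_h'$, $0\leq K\leq C\eta Z\Delta_h'$, and $\sqrt\Delta\geq\sqrt\eta\,\Delta_h'$.  Either way, $|q|\leq C\sqrt\eta\,Z<|\lambda|/2$.  Because $\Delta\leq Cs_0^2/\eta$, the range has $y$-length at least $c\eta^{3/2}$, and Eq.\ (\ref{Gupper}) applies again.

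Combining the three cases, and then summing with Eq.\ (\ref{count}), gives
\begin{equation}
\Gamma n\leq Ce^{-c(\omega+|\lambda|)/x},\qquad P\leq\frac{Cx^4}{\Xi}\qquad(x\geq x_1).
\label{Pupper}
\end{equation}

To bound the emission from below for $x\leq X$, where $X$ is any constant, it is enough to keep the modes with
\begin{eqnarray}
0<p\leq1,\quad1\leq\omega x\leq2&&{\rm if}\ a\leq x/2,\nonumber\\
1<p\leq2,\quad\tfrac1{32}\leq\omega x\leq\tfrac1{16}&&{\rm if}\ a>x/2 .
\end{eqnarray}
In the first case $x/2\leq K_h\leq5x/2$ and $\Delta_h'\geq3x/4$, and in the second $K_h\leq-x/4$.  Thus $n\geq c$ in both.  There are at least $1/(2\Xi)$ such values of $m$.  For each of them $|W|\leq C$ on $\pi/3<\theta<2\pi/3$, so a trial spinor supported there shows that some eigenvalue has $|\lambda|\leq C$.

For this eigenvalue $Y(2|\lambda|)$ is bounded.  Indeed, Eq.\ (\ref{Delta}) gives $s^2+s^4\leq\Delta\leq Crs(1+r^2)$.  Since $|K_h|\geq x/4$, one has $|q|\geq2|\lambda|$ for $s\leq cx$.  For $r\geq Cx$ one has $K\geq r^2/(64x)$ and so $q\geq c\min(r,1)/x$.  If $x$ is below a small constant, the interval $|q|<2|\lambda|$ therefore lies in $cx\leq s\leq Cx$, and its length is at most $\int ds/s\leq C$.  Otherwise its length is at most $\int_{cx}^\infty ds/s^2\leq C$.  Eq.\ (\ref{Glower}) then gives $\Gamma\geq c$, and hence
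\begin{equation}
P\geq\frac{c}{\Xi x^2}\qquad(x\leq X).
\label{Plower}
\end{equation}

For large $x$ we need the ratio $\tau/P$ rather accurately.  By Eqs.\ (\ref{count}) and (\ref{Pupper}), the modes with $Z>x(\ln x)^{3/2}$ contribute less than any power of $1/x$ to $\Xi P$ and $\Xi^2\tau$.  For the other modes, put $(r,\omega,\lambda)=x(\hat r,\hat\omega,\hat\lambda)$.  The radial equation keeps its form, with $K$ and $\Delta$ replaced by
\begin{equation}
\hat K=\hat\omega\hat r^2+O(\epsilon),\qquad\hat\Delta=(\hat r^4-\hat r)[1+O(\epsilon)],
\label{planar}
\end{equation}
where $\epsilon=x^{-2+o(1)}$.  Also $n=n_0[1+O(\epsilon)]$ with $n_0=1/(e^{4\pi\hat\omega/3}+1)$.  Let $\Gamma_0(\hat\omega,\hat\lambda)$ be the greybody factor for $\epsilon=0$, which is that of the planar black hole.  I claim that the perturbation (\ref{planar}), or a complex shift of $\hat\lambda$ by $O(\epsilon)$, changes the expression $4/(2+\tr U^TU)$ by a relative amount of at most
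\begin{equation}
C\epsilon\,(1+\hat\omega)\,e^{C|\hat\lambda|^{1/2}},
\label{stability}
\end{equation}
for any $\epsilon$ that makes this quantity small.

To prove the claim, first let $\hat\lambda\geq2$.  In the unperturbed problem $q$ is positive and decreasing, and the total $y$-length is finite.  Split the radial range at the first point $\hat r_1\geq1+\hat\lambda^{-2}$ at which $q\leq\hat\lambda-1$, or at infinity if there is none, and write $U=U_{\rm out}U_{\rm in}$.  Between any two points of the inner part, the propagator has norm at most $C\exp(C\hat\lambda^{1/2})$, because that part is covered by three intervals.  Where $q\geq\hat\lambda$, Eq.\ (\ref{Sonin}) bounds $v$, and it bounds $u$ until $q=2\hat\lambda$, after which $|u'|\leq3\hat\lambda|v|$.  Where $\hat\lambda-1\leq q\leq\hat\lambda$, the logarithm of $|u|+(2\hat\lambda)^{1/2}|v|$ grows at a rate of at most $(2\hat\lambda)^{1/2}$.  Where $\hat r\leq1+\hat\lambda^{-2}$, one has $\hat\lambda\int dy\leq C$.

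Now remove the phases $\exp(\pm i\int_{\hat r_1}^{\hat r}q\,dy)$ from $R_\pm$ in the inner part.  The perturbation changes these phases by $O[\epsilon(1+\hat\omega)(1+|\ln(\hat r-1)|)]$, which is integrable in $y$.  Duhamel's formula therefore bounds the change of $U_{\rm in}$ by (\ref{stability}).  For $\hat\lambda<2$ this step applies directly to the whole range.

In the outer part both coefficients $\hat\lambda\pm q$ are at least one, and the perturbation multiplies each, including the factor $dy/d\hat r$, by $1+O(\epsilon\hat\lambda)$.  The $k$th term of the Dyson series for $U_{\rm out}$ has nonnegative entries and norm at most $(C\hat\lambda)^k/k!$.  The terms with $k\leq C\hat\lambda$ thus change entry by entry by the relative amount $O(\epsilon\hat\lambda^2)$, and the sum of the rest changes by $O(\epsilon)$.  Since $1\leq\|U_{\rm out}\|\leq\|U\|\,\|U_{\rm in}\|$, the claim follows.

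Consequently $\Gamma n=\Gamma_0n_0[1+O(x^{-2+o(1)})]$ for the modes retained.  Moreover, Cauchy's estimates and the limit of Eq.\ (\ref{Pupper}) show that the functions $F(\hat\lambda)=\Gamma_0n_0$ form a bounded set of Schwartz functions as $\hat\omega$ varies.  Eq.\ (\ref{Weyl}) then gives, uniformly for $0\leq a<1$,
\begin{equation}
P=\frac{P_0x^4}{\Xi}\left[1+O(x^{-1/2})\right],\qquad
\frac{\Xi\tau}{P}=\frac{2a}{3}+O(ax^{-1/2}+x^{-3/2}),
\label{large}
\end{equation}
where $P_0=(4/\pi)\int_0^\infty\!\int_0^\infty\hat\omega\hat\lambda\,\Gamma_0n_0\,d\hat\omega\,d\hat\lambda>0$.  The leading term of the ratio does not depend on the form of $\Gamma_0$.

It remains to integrate the evolution.  With $\sigma=S/\pi$, Eq.\ (\ref{thermo}) gives the exact relations
\begin{equation}
j\equiv\frac{2\pi J}{S}=\frac{a(1+x^2)}{x\,\Xi},\qquad x^2=\frac{\sigma(1+\sigma)}{1+\sigma+j^2}.
\label{j}
\end{equation}
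The first law gives $-T\,dS/dt=P-\Omega_h\tau$.  For large $x$ this is $P[1+O(x^{-2})]$, while $T=(3x/4\pi)[1+O(x^{-2})]$.  By Eq.\ (\ref{large}),
\begin{equation}
\frac{dj}{d\ln S}=2\pi\frac{dJ}{dS}-j=\frac{ax+O(ax^{1/2}+x^{-1/2})}{\Xi}-j .
\end{equation}
The leading terms cancel.  Since $1/\Xi\leq1+j$, what is left is
\begin{equation}
\frac{d\ln(1+j)}{d\ln S}=O(x^{-1/2}).
\label{conserved}
\end{equation}

Differentiating the second relation in Eq.\ (\ref{j}) now gives
\begin{equation}
2\,\frac{d\ln x}{d\ln S}=1+\frac{\sigma}{1+\sigma}-\frac{\sigma}{1+\sigma+j^2}+O(x^{-1/2}).
\end{equation}
One can therefore fix a constant $X$ such that $d\ln x/d\ln S\geq1/3$ and $-d\ln S/dt\geq cx$ whenever $x\geq X$.  Then $-dx/dt\geq cx^2$ there.  A hole that starts with $x>X$ reaches $x=X$ in a bounded time, whatever its size and spin, and no hole can cross $x=X$ upward.  During this first stage $\ln(1+j)$ changes by at most $C\int_X^\infty x^{-3/2}dx$, so $1+j$ changes only by a bounded factor.  Because $j\approx ax/(1-a^2)$, a hole with $j\gg1$ is driven toward $a=1$ as it shrinks.

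For the second stage, $x\leq X$, the convenient variable is
\begin{equation}
{\cal M}\equiv\sqrt{M^2-J^2}=\frac{\mu}{2\Xi^{3/2}},\qquad-\frac{d\ln{\cal M}}{dt}=\frac{2\Xi P}{\mu},
\label{calM}
\end{equation}
from whose evolution the torque drops out.  Since $x\leq\mu\leq4x(1+x^2)$ and $x\leq2{\cal M}$, Eq.\ (\ref{Plower}) gives
\begin{equation}
-\frac{d\ln{\cal M}}{dt}\geq c\max(1,{\cal M}^{-3}).
\label{rate}
\end{equation}
If this stage begins at ${\cal M}={\cal M}_1$, then ${\cal M}$ reaches zero within a time $C\ln(2+{\cal M}_1)$.  So do $x$ and $M$, because $\Xi\geq1/4$ for $x\leq1/2$.  The same inequality gives ${\cal M}\leq20x$ for $x\leq1/2$, so that $x\geq x_1$ as long as ${\cal M}\geq1/8$.  During that time Eq.\ (\ref{Pupper}) gives $-d\ln{\cal M}/dt\leq C$, so the stage lasts at least $c\ln(8{\cal M}_1)$.

If the initial radius is at least $1/2$, the second stage begins with $1/2\leq x\leq X$.  Then ${\cal M}_1\geq1/4$, and both ${\cal M}_1^{2/3}$ and $1+j$ are within constant factors of $1/\Xi$.  Adding the two stages, one finds that there are positive numbers $C_1$ and $C_2$ such that every Kerr-AdS hole with initial radius $r_h\geq\ell/2$, extremal or not, that evolves by Eq.\ (\ref{evolution}) has
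\begin{equation}
C_1\,\frac{\ell^3}{G}\ln\left(2+\frac{|J|}{S}\right)\leq t_d\leq C_2\,\frac{\ell^3}{G}\ln\left(2+\frac{|J|}{S}\right),
\label{main}
\end{equation}
where $J$ and $S$ are the initial values.  The upper bound also holds for all smaller holes.

Any number of massless Dirac fields gives the same result with the time rescaled.  Other species with the same kind of absorber make nonnegative contributions to $P$, and Eq.\ (\ref{large}) extends Eq.\ (\ref{rate}) to all $x$.  Hence $t_d\leq C(\ell^3/G)\ln(2+GM/\ell)$ for any field content that includes a massless Dirac field, provided the hole stays in the Kerr-AdS family.  I have not proved the lower bound in Eq.\ (\ref{main}) when bosons are emitted as well.  That would require uniform control of superradiance with a dissipative boundary, where even classical stability is unsettled \cite{Tullini}.  Nor does Eq.\ (\ref{main}) cover an absorber that moves relative to the boundary fluid, which could exert a drag on the hole through the tunneling modes.

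In conclusion, the finite lifetime of an arbitrarily large nonrotating black hole in AdS follows from the wave equations themselves, with the explicit bounds (\ref{bound500}) and (\ref{boundd}).  For rotating holes emitting massless Dirac fields, the decay time stays bounded along a sequence of initial states if and only if $|J|/S$ does.  At fixed $J/(M\ell)\neq0$, however small, $|J|/S$ grows as $M^{1/3}$, so that for large mass
\begin{equation}
t_d\sim\frac{\ell^3}{G}\ln\frac{GM}{\ell}
\end{equation}
up to constant factors, and no choice of spin gives faster growth.  The best values of $C_1$ and $C_2$ depend on the greybody factors of rapidly rotating holes with $r_h\sim\ell$ and have not been determined here.

\begin{thebibliography}{99}

\bibitem{Hawking} S.~W.~Hawking, ``Particle Creation by Black Holes,'' Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).

\bibitem{Page76} D.~N.~Page, ``Particle Emission Rates from a Black Hole.\ II.\ Massless Particles from a Rotating Hole,'' Phys.\ Rev.\ D {\bf 14}, 3260 (1976).

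\bibitem{TCH} B.~E.~Taylor, C.~M.~Chambers and W.~A.~Hiscock, ``Evaporation of a Kerr Black Hole by Emission of Scalar and Higher Spin Particles,'' gr-qc/9801044.

\bibitem{HP} S.~W.~Hawking and D.~N.~Page, ``Thermodynamics of Black Holes in Anti-de Sitter Space,'' Commun.\ Math.\ Phys.\ {\bf 87}, 577 (1983).

\bibitem{LT} D.~A.~Lowe and L.~Thorlacius, ``AdS/CFT and the Information Paradox,'' Phys.\ Rev.\ D {\bf 60}, 104012 (1999) [hep-th/9903237].

\bibitem{Page15} D.~N.~Page, ``Finite Upper Bound for the Hawking Decay Time of an Arbitrarily Large Black Hole in Anti-de Sitter Spacetime,'' Phys.\ Rev.\ D {\bf 97}, 024004 (2018) [arXiv:1507.02682].

\bibitem{Ong} Y.~C.~Ong, ``Hawking Evaporation Time Scale of Topological Black Holes in Anti-de Sitter Spacetime,'' Nucl.\ Phys.\ B {\bf 903}, 387 (2016) [arXiv:1507.07845].

\bibitem{HXO} M.-S.~Hou, H.~Xu and Y.~C.~Ong, ``Hawking Evaporation of Black Holes in Massive Gravity,'' arXiv:2008.10049.

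\bibitem{Rocha} J.~V.~Rocha, ``Evaporation of Large Black Holes in AdS: Coupling to the Evaporon,'' arXiv:0804.0055; ``Evaporation of Large Black Holes in AdS: Greybody Factor and Decay Rate,'' arXiv:0905.4373.

\bibitem{SA} K.~Saraswat and N.~Afshordi, ``Extracting Hawking Radiation Near the Horizon of AdS Black Holes,'' arXiv:2003.12676.

\bibitem{HLSW} G.~Holzegel, J.~Luk, J.~Smulevici and C.~Warnick, ``Asymptotic Properties of Linear Field Equations in Anti-de Sitter Space,'' arXiv:1502.04965.

\bibitem{Visser} M.~Visser, ``Some General Bounds for One-Dimensional Scattering,'' Phys.\ Rev.\ A {\bf 59}, 427 (1999).

\bibitem{BV} P.~Boonserm and M.~Visser, ``Bounding the Greybody Factors for Schwarzschild Black Holes,'' Phys.\ Rev.\ D {\bf 78}, 101502 (2008).

\bibitem{CCK} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, ``Thermodynamics of Kerr-Newman-AdS Black Holes and Conformal Field Theories,'' Class.\ Quant.\ Grav.\ {\bf 17}, 399 (2000).

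\bibitem{BC} F.~Belgiorno and S.~L.~Cacciatori, ``The Dirac Equation in Kerr-Newman-AdS Black Hole Background,'' arXiv:0803.2496.

\bibitem{BLLM} S.~Bhattacharyya, S.~Lahiri, R.~Loganayagam and S.~Minwalla, ``Large Rotating AdS Black Holes from Fluid Mechanics,'' JHEP {\bf 0809}, 054 (2008).

\bibitem{CH} R.~Camporesi and A.~Higuchi, ``On the Eigenfunctions of the Dirac Operator on Spheres and Real Hyperbolic Spaces,'' J.\ Geom.\ Phys.\ {\bf 20}, 1 (1996).

\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.\ (American Mathematical Society, Providence, 1975), Sec.\ 7.31.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, ``Finite Propagation Speed, Kernel Estimates for Functions of the Laplace Operator, and the Geometry of Complete Riemannian Manifolds,'' J.\ Diff.\ Geom.\ {\bf 17}, 15 (1982).

\bibitem{Tullini} A.~Tullini, ``Boundedness and Decay for the Conformal Wave Equation in Schwarzschild-AdS under Dissipative Boundary Conditions,'' arXiv:2604.02084.

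\end{thebibliography}

\end{document}
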